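\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Lip}{Lip}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\subset}{\subseteq}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Doubling subsets of $L_p$]{Doubling subsets of $L_p$ and sums of finite dimensional spaces: the sharp exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
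For $p\in(1,\infty)$, it is shown that all doubling subsets of $L_p$ embed bi-Lipschitzly into $\ell_q$-sums of finite dimensional spaces if and only if $q\ge\max\{p,2\}$. In particular, some compact doubling subset of Hilbert space does not embed into $\ell_1$, while for $p\ge 2$ every doubling subset of $L_p$ embeds into $\ell_p$.
\end{abstract}

\maketitle

\section{Introduction}

A metric space is called doubling if there is $\lambda\in\N$ such that each of its balls is contained in a union of $\lambda$ balls of half the radius. The least such $\lambda$ is its doubling constant. Below, embeddings are bi-Lipschitz and Banach spaces are real.

Lang and Plaut~\cite{LP01} raised the problem of embedding the doubling subsets of Hilbert space into $\R^k$. For $p>2$, Lafforgue and Naor~\cite{LN14} and Bartal, Gottlieb and Neiman~\cite{BGN15} found doubling subsets of $L_p$ that embed into no $\R^k$; see also~\cite{BSS21}. The example of~\cite{LN14} does not even embed into $L_q$ for $1<q<p$. The Lang--Plaut problem was recently settled by OpenAI~\cite{Ope26}: every infinite dimensional Banach space has a compact doubling subset that embeds into no finite dimensional normed space.

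All of these obstructions are detected by finite subsets. Here we show that a doubling set can be infinite dimensional in a stronger sense, which no finite subset detects: infinitely many finite dimensional spaces, of arbitrary dimensions and with arbitrary norms, do not suffice to host it.

\begin{theorem}\label{thm:no}
For every $p\in[1,\infty)$ there is a compact subset of $L_p$, with doubling constant bounded by a universal constant, that does not embed into any $\ell_q$-sum of finite dimensional normed spaces with $1\le q<\max\{p,2\}$.
\end{theorem}

One of the excluded targets is $(\sum_n\ell_\infty^n)_{q}$, which contains every finite metric space isometrically, and into which every locally finite metric space embeds~\cite{BL08}. The range of $q$ is optimal for every $p>1$, endpoint included.

\begin{theorem}\label{thm:yes}
Let $p\in(1,\infty)$ and $\max\{p,2\}\le q<\infty$. Every doubling subset of $L_p$ embeds into $(\sum_n\ell_p^n)_q$, with distortion bounded in terms of $p$, $q$ and its doubling constant.
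\end{theorem}

For $p=1$ no finite $q$ works, since $L_1$ has a doubling subset that embeds into no space with the Radon--Nikod\'ym property; see~\cite[Remark~1.4]{LN14}. For sequence space targets we get a complete classification.

\begin{corollary}\label{cor}
Let $p,q\in[1,\infty)$. Every doubling subset of $L_p$ embeds into $\ell_q$ if and only if $q\ge2$ and $p\in\{2,q\}$.
\end{corollary}

Since $L_p$ contains $\ell_{\max\{p,2\}}$ isometrically, Theorem~\ref{thm:no} is contained in the next result.

\begin{theorem}\label{thm:no2}
For every $p\in[1,\infty)$ there is a compact set $K_p\subset\ell_p$, with universally bounded doubling constant, that has the following property. Let $1\le q<p$ and $c>0$. Let $Y$ be a Banach space with finite rank projections $Q_n$ that converge pointwise to the identity and satisfy
\begin{equation}\label{eq:lower}
\forall\,y\in Y,\qquad \|y\|^q\ge\|Q_ny\|^q+c\|y-Q_ny\|^q.
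\end{equation}
Then $K_p$ does not embed into $Y$.
\end{theorem}

Theorem~\ref{thm:yes} also has a general form, in which finite Hausdorff dimension replaces doubling. A basis is monotone if its partial sum projections have norm one, and $\mathcal H^s$ denotes Hausdorff measure.

\begin{theorem}\label{thm:yes2}
Let $q\in[2,\infty)$, $\kappa\in(0,1]$, $r\in[1,\infty]$ and $d\in\N$. Let $X$ be an infinite dimensional Banach space with a monotone basis that is finitely representable in $\ell_r$ (this is automatic for $r=\infty$) and satisfies
\begin{equation}\label{eq:convex}
\forall\,x,y\in X,\qquad\Big\|\frac{x+y}2\Big\|^q+\kappa\Big\|\frac{x-y}2\Big\|^q\le\frac{\|x\|^q+\|y\|^q}2.
\end{equation}
Then every compact $K\subset X$ with $\mathcal H^{d+1}(K)=0$ embeds into $(\sum_n\ell_r^n)_q$, with distortion bounded in terms of $q,\kappa,d$.
\end{theorem}

To deduce Theorem~\ref{thm:yes}, recall that the Haar basis is monotone. Also, $L_p$ satisfies~\eqref{eq:convex} for $q=\max\{p,2\}$ by~\cite{BCL94}, and hence for every larger $q$. If $A\subset L_p$ has doubling constant $\lambda$, then its bounded subsets have compact closures of Hausdorff dimension at most $\log_2\lambda$. Assume that $0\in A$. For $k\in\mathbb Z$, Theorem~\ref{thm:yes2} gives a noncontracting $C$-Lipschitz map $F_k$ on $A\cap B(0,2^{k+2})$ with $F_k(0)=0$, where $C=C(p,q,\lambda)$. Fix a Lipschitz function $\phi:\R\to[0,1]$ that equals $1$ on $[1/2,2]$ and vanishes outside $[1/4,4]$, and consider
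$$
x\mapsto\Big(\|x\|,\big(\phi(2^{-k}\|x\|)F_k(x)\big)_{k\in\mathbb Z}\Big).
$$
Each coordinate is $O(C)$-Lipschitz, and at most six are nonzero at any point. If $\|y\|\le\|x\|\le2\|y\|$ then some cutoff equals $1$ at both points. If $\|x\|>2\|y\|$ then $\|x\|-\|y\|\ge\|x-y\|/3$. So the distortion is $O(C)$.

\begin{remark}
Locally finite subsets of $L_p$ embed into $\ell_p$ for every $p$, because embeddability of locally finite spaces is determined by their finite subsets~\cite{Ost12}. Arbitrary compact subsets of $L_p$ admit ``almost Lipschitz'' embeddings into $\ell_p$, but for $p\ne2$ they need not admit bi-Lipschitz ones~\cite{BL15}. By Corollary~\ref{cor}, doubling sets behave like locally finite sets when $p>2$, and like general compact sets when $p<2$.
\end{remark}

\subsection{Methods and their origins}
The set $K_p$ is built from the crossing strips of~\cite{Ope26}, and Lemma~\ref{lem:rigid} adapts the argument of that paper, which maximizes two partial derivatives in succession. We add slanted pieces that join the strips, iterate on these as well, and apply the argument to a finite dimensional projection of the embedding. The final comparison of $\delta^p$ with $\delta^q$ is in the spirit of~\cite{BGN15,BSS21}.

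Most of the paper is devoted to Theorem~\ref{thm:yes2}. Its core is Lemma~\ref{lem:chain}, a version of Pisier's martingale cotype inequality~\cite{Pis75} for convex bodies of bounded dimension. We also use Nash's spirals~\cite{Nas54}, and a theorem of Arroyo-Rabasa, De Philippis, Hirsch and Rindler~\cite{ADHR19} that extends~\cite{DR16}.

\section{Proof of Theorem~\ref{thm:no2}}

Let $X_0\subset\ell_p$ consist of the finitely supported vectors with rational entries. A \emph{sheet} is a set $z+Iu+Jw\subset \ell_p$, where $I,J$ are nondegenerate compact intervals, together with its \emph{frame} $(u,w)$, an ordered linearly independent pair in $X_0$.

A \emph{type} consists of vectors $a_1,\dots,a_N\in X_0$, whose indices are read modulo $N$, and of $W,L\in\N$. Fix a type and a frame $(u,w)$. Put $\alpha=\max_i\|a_i\|$ and $S=W+H$, where $H\ge 2$ is specified below. The corresponding \emph{pattern} $G$ is the union of the following sheets, for $1\le k,l\le NL$:
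\begin{align*}
\text{rows}&\qquad a_k+[0,(NL+1)S]u+[kH,kH+1]w,\\
\text{columns}&\qquad a_l+[lS,lS+W]u+[0,(NL+1)H]w,\\
\text{ramps}&\qquad a_l+kHw+[0,1](u+a_k-a_l)+[lS,lS+W]u.
\end{align*}
Rows and columns have frame $(u,w)$. A ramp has frame $(u+a_k-a_l,u)$, and is included only if $a_k-a_l\notin\R u$. Choose $H$, depending only on $u,w,\alpha$, so that any two rows, any two columns and any two ramps are more than $200\alpha$ apart. Then:
\begin{itemize}
\item[$(*)$] The intersection of $G\cup\spn\{u,w\}$ with a ball of radius $\rho$ lies within distance $\rho/100$ of a union of four affine planes.
\end{itemize}
Indeed, $G$ is within distance $\alpha$ of $\spn\{u,w\}$, which settles the case $\rho\ge100\alpha$. A smaller ball meets at most one row, one column and one ramp.

We define finite unions of sheets $K^0\subset K^1\subset\cdots$, starting with a single sheet and $\ell_0=1$. Stage $n$ treats one sheet $P$ of $K^{n-1}$ and one type, and we arrange that every sheet that ever appears is treated with every type infinitely often. Let $G$ be the pattern of this type over the frame of $P$. Choose a compact $Z_n\subset P$, of relative area at least $1-2^{-n}$, that avoids all the planes of sheets of $K^{n-1}$ other than the plane of $P$. Choose $0<\ell_n\le\ell_{n-1}/2$ so that these planes are at distance more than $1000\ell_n$ from $Z_n$, and put $r_n=\ell_n/\max_{x\in G}\|x\|$. Obtain $K^n$ by adding the copies $z+r_nG$, where $z$ runs over a maximal $1000\ell_n$-separated subset of $Z_n$. The sheets of a copy keep their frames.

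Let $K=K_p$ be the closure of $\bigcup_nK^n$. It is within distance $2\ell_{n+1}$ of $K^n$, so it is compact.

\begin{lemma}
The doubling constant of $K$ is bounded by a universal constant.
\end{lemma}

\begin{proof}
Given a ball $B(x,\rho)$, let $n$ be the largest index with $\ell_n>\rho/100$, or $0$ if there is none. Then $K\cap B(x,\rho)$ is within distance $\rho/50$ of $A=K^n\cap B(x,2\rho)$. If $A\not\subset K^0$, let $k\le n$ be the last stage that has a copy $z+r_kG$ meeting $B(x,2\rho)$. Then $B(x,2\rho)\subset B(z,401\ell_k)$, so $A$ is contained in the union of this copy and the plane to which it was attached. By $(*)$, in all cases $K\cap B(x,\rho)$ is within distance $\rho/25$ of four planes. A volume estimate in these planes covers it by $O(1)$ balls of radius $\rho/4$, hence by $O(1)$ balls of radius $\rho/2$ centered in $K$.
\end{proof}

An \emph{edge} of a sheet with frame $(u,w)$ is a pair of its points of the form $x,x+su$ with $s\neq0$.

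\begin{lemma}\label{lem:rigid}
Let $F$ be a Lipschitz map from $K$ to a uniformly convex Banach space $Z$, and let $(u,w)$ be the frame of a sheet. Let $m_1$ be the supremum of $\|F(x+su)-F(x)\|/|s|$ over all edges of all sheets with this frame. For every $a_1,\dots,a_N\in X_0$ and $\eta>0$ there are $r>0$ and $g_1,\dots,g_N\in Z$ with the following property. Whenever $a_i-a_j\notin\R u$, there are $x,x'\in K$ with $x-x'=r(a_i-a_j)$ such that $\{x,x+ru\}$ and $\{x',x+ru\}$ are edges, and
$$
\|F(x)-F(x')-r(g_i-g_j)\|\le\eta r,\qquad\|F(x+ru)-F(x)\|\ge(m_1-2\eta)r.
$$
For the remaining pairs $i,j$, there are $x,x'\in K$ with $x-x'=r(a_i-a_j)$ that satisfy the first inequality.
\end{lemma}

\begin{proof}
We use a standard consequence of uniform convexity, obtained by applying a functional that norms the mean. If $\xi_k$ are uniformly bounded $Z$-valued random variables and $m\ge0$, then
\begin{equation}\label{eq:uc}
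\E(\|\xi_k\|-m)_+\to0\ \text{ and }\ \|\E\xi_k\|\to m\quad\implies\quad\E\|\xi_k-\E\xi_k\|\to0.
\end{equation}

Call an interior point $z$ of a sheet $P$ with frame $(u,w)$ \emph{good} if $F|_P$ is differentiable at $z$ and, for every type, $z\in Z_n$ for infinitely many stages $n$ that treat $P$ with this type. Almost every point of $P$ is good, by Rademacher's theorem for reflexive targets and the Borel--Cantelli lemma. Write $y_1,y_2$ for the derivatives of $F|_P$ at $z$ along $u,w$. The supremum of $\|y_1\|$ over all good points of all such sheets is $m_1$. Define
$$
m_2=\lim_{\e\downarrow0}\ \sup\{\|y_2\|:\ z\text{ is good and }\|y_1\|>m_1-\e\}.
$$
There are good points at which $(\|y_1\|,\|y_2\|)$ is arbitrarily close to $(m_1,m_2)$.

Take a good point $z$, and $W,L\in\N$. There are copies $z'+rG$ of the pattern of type $(a_1,\dots,a_N;W,L)$ with $r$ arbitrarily small and $\|z'-z\|=O(r)$. On a row or column with offset $a_i$, set
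$$
e(s,t)=\frac{F(z'+r(a_i+su+tw))-F(z')}r-sy_1-ty_2.
$$
By differentiability at $z$, we can choose the copy so that $\|e\|\le\alpha\Lip(F)+1$ on all rows and columns.

On the line $t=kH$ of the $k$th row, $y_1+\partial_se$ has norm at most $m_1$ and mean $y_1+O(1/L)$. By~\eqref{eq:uc}, the mean of $\|\partial_se\|$ on each of these lines is at most $\delta_1$, where $\delta_1\to0$ as $\|y_1\|\to m_1$ and $L\to\infty$.

On a column, the means of $\partial_se$ and $\partial_te$ are $O(1/W)$ and $O(1/L)$. Let $W,L\to\infty$ and $(\|y_1\|,\|y_2\|)\to(m_1,m_2)$. Then $\|y_1+\partial_se\|$, being at most $m_1$, tends to $m_1$ in probability. Almost every point of the column is good, so the mean of $(\|y_2+\partial_te\|-m_2)_+$ tends to $0$. By~\eqref{eq:uc} and Fubini's theorem, each column contains a line $s=\mathrm{const}$ on which the mean of $\|\partial_te\|$ is at most $\delta_2$, where $\delta_2\to0$.

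Group the rows, and likewise the columns, into $L$ groups of $N$ consecutive ones. Accordingly, divide $[S,(NL+1)S]\times[H,(NL+1)H]$ into $L^2$ equal rectangles. In one of them, the variations of $e$ along the $2N$ selected lines that cross it sum to at most $2N^2(S\delta_1+H\delta_2)$. Since $H$ does not depend on $W$, we can make this at most $\eta$: first choose $W$, and then choose $L$ and $z$. We also require $\|y_1\|\ge m_1-\eta$.

In this rectangle, let $t=t_i$ and $s=s_i$ be the selected lines whose index is $i$ modulo $N$. They meet in $K$, and we let $g_i$ be the value of $e$ at their common point. The points
$$
x=z'+r(a_i+s_ju+t_iw),\qquad x'=z'+r(a_j+s_ju+t_iw)
$$
satisfy both inequalities. The pair $\{x,x+ru\}$ is an edge of a row. If $a_i-a_j\notin\R u$ then $\{x',x+ru\}$ is an edge of a ramp.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no2}]
Suppose that $f:K\to Y$ is Lipschitz and noncontracting. Let $\Lambda\in[1,\infty)$ be the supremum of $\|f(x)-f(y)\|/\|x-y\|$ over all edges. Fix $\delta,\e\in(0,1)$. Choose an edge, in a sheet with frame $(u,w)$, and $Q=Q_n$, such that $Qf$ stretches this edge by a factor of at least $\Lambda-\e$.

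Let $a_1,\dots,a_N$ be distinct coordinate vectors, disjoint from the support of $u$, multiplied by a common rational number so that $\delta\|u\|\le\|a_i-a_j\|\le2\delta\|u\|$ for $i\ne j$. Apply Lemma~\ref{lem:rigid} to $F=Qf$ with $\eta=\e\|u\|$, after giving $QY$ a strictly convex norm within a factor $1+\e$ of the original one. The diameter of $\{g_1,\dots,g_N\}$ is bounded independently of $N$, and $\dim QY<\infty$. So if $N$ is large then $\|g_i-g_j\|\le\eta$ for some $i\ne j$. For the corresponding $x,x'$ put
$$
y=\frac{f(x+ru)-f(x)}{r\|u\|},\qquad y'=\frac{f(x)-f(x')}{r\|u\|}.
$$
As $\e\to0$ we have $\|Qy\|\ge\Lambda-o(1)$ and $\|y\|\le\Lambda$, so $\|y-Qy\|=o(1)$ by~\eqref{eq:lower}. Also $\|Qy'\|=o(1)$ and $\|y'\|\ge\delta$. Using~\eqref{eq:lower} and the fact that $\{x',x+ru\}$ is an edge,
$$
\Lambda^q+c\delta^q-o(1)\le\|y+y'\|^q\le\Lambda^q\frac{\|u+a_i-a_j\|^q}{\|u\|^q}\le\Lambda^q\big(1+(2\delta)^p\big).
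$$
Thus $c\delta^q\le\Lambda^q(2\delta)^p$ for every $\delta\in(0,1)$, contradicting $q<p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Sufficiency follows from Theorem~\ref{thm:yes}, together with Dvoretzky's theorem when $p=2$. Conversely, Theorem~\ref{thm:no} forces $q\ge2$. Applying Lemma~\ref{lem:rigid} to an embedding of $K_p$ into $\ell_q$, we see that the maps $a_i\mapsto g_i$ embed the finite subsets of $X_0$ into $\ell_q$ with uniformly bounded distortion. By passing to an ultrapower and differentiating~\cite[Chapter~7]{BL00}, $\ell_p$ is isomorphic to a subspace of $L_q$. As $q\ge2$, this implies $p\in\{2,q\}$ by~\cite{KP62}.
\end{proof}

\section{Proof of Theorem~\ref{thm:yes2}}

In this section $a\lesssim b$ means that $a\le Cb$ with $C$ depending only on $q,\kappa,d$. Let $P_n$ be the basis projections, $E_n=P_nX$ and $D=d(d+1)/2$. Inequality~\eqref{eq:convex} passes to quotients of $X$. If $P$ is a projection of norm at most one on such a quotient, then $\|(x+Px)/2\|\ge\|Px\|$, so~\eqref{eq:convex} gives
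\begin{equation}\label{eq:proj}
\|x-Px\|^q\lesssim\|x\|^q-\|Px\|^q.
\end{equation}

The embedding will be built in stages, each adding finitely many coordinates. The difficulty is to add them without exhausting the Lipschitz constant. We show that a uniformly small perturbation of the existing coordinates always frees room for new ones that detect all but $D$ directions. The remaining directions are detected by coordinates retained from boundedly many earlier stages, together with differences of basis projections.

\subsection{An inequality for random convex bodies}
Let $\B_n$ be the family of compact, convex, origin-symmetric sets $B\subset E_n$ with $\dim\spn B\le d$. For $f\in X^*$ and a finite dimensional subspace $L$, write
$$
h_B(f)=\max_{z\in B}f(z),\qquad\|z\|_L=\dist(z,L),\qquad\|B\|_L=\max_{z\in B}\|z\|_L,\qquad \|B\|=\|B\|_{\{0\}}.
$$
Consider a finite probability space with a filtration $(\mathcal F_t)_{t=n}^m$, where $\mathcal F_n$ is trivial, and write $\E_t=\E[\,\cdot\,|\mathcal F_t]$. A \emph{chain} is an adapted sequence $B_t\in\B_t$ such that
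$$
h_{B_t}(f)^q\le\E_t\,h_{B_{t+1}}(fP_t)^q\qquad(f\in X^*,\ n\le t<m).
$$

\begin{lemma}\label{lem:one}
For every chain and every subspace $L\subset E_n$ there are adapted vectors $u_t\in B_t$ with $\|u_t\|_L\ge\frac12\|B_t\|_L$ such that, for all stopping times $s_0\le\dots\le s_k$,
$$
\sum_{i<k}\E\dist(u_{s_{i+1}},L+\R u_{s_i})^q\lesssim\E\|B_{s_k}\|_L^q.
$$
\end{lemma}

\begin{proof}
Let $u_n$ maximize $\|\cdot\|_L$ on $B_n$, and suppose that $u_t$ has been chosen. Consider the vectors $\E_t[\psi P_tz]$, where $z\in B_{t+1}$ and $\psi\ge0$ are $\mathcal F_{t+1}$-measurable and $\E_t\psi^{q/(q-1)}\le1$. They form a compact convex set with support function $(\E_th_{B_{t+1}}(fP_t)^q)^{1/q}$, so this set contains $u_t$. By H\"older's inequality, there is therefore $z\in B_{t+1}$ with
\begin{equation}\label{eq:select}
|f(u_t)|^q\le\E_t|f(z)|^q\qquad\text{whenever }f=fP_t.
\end{equation}
Put $u_{t+1}=z$ if $\|z\|_L\ge\frac12\|B_{t+1}\|_L$. Otherwise let $u_{t+1}$ maximize $\|\cdot\|_L$ on $B_{t+1}$. Set $J_{t+1}=\|u_{t+1}\|_L^q-\|z\|_L^q\ge0$. In the second case $J_{t+1}\ge\|z\|_L^q$. Hence, if $f=fP_t$ vanishes on $L$ and $\|f\|\le1$, then
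\begin{equation}\label{eq:almost}
|f(u_t)|^q\le\E_t\big[|f(u_{t+1})|^q+J_{t+1}\big].
\end{equation}
By the Hahn--Banach theorem and composition with $P_t$, some such $f=f_t$ satisfies $f_t(u_t)=\|u_t\|_L$; we take $f_t=0$ if $u_t\in L$. Then~\eqref{eq:select} gives $\E_tJ_{t+1}\le\E_t\|u_{t+1}\|_L^q-\|u_t\|_L^q$.

For stopping times $s\le t$ put $\Delta=\E\|u_t\|_L^q-\E\|u_s\|_L^q$. Summing~\eqref{eq:almost} from $s$ to $t$ with $f=f_s$ gives $\E\|u_s\|_L^q\le\E|f_s(u_t)|^q+\Delta$. Apply~\eqref{eq:proj} to the projection of $X/L$ onto $\R u_s$ that is defined by $f_s$, obtaining
$$
\E\dist(u_t,L+\R u_s)^q\lesssim\E\big[\|u_t\|_L^q-|f_s(u_t)|^q\big]\le2\Delta.
$$
These estimates telescope.
\end{proof}

\begin{lemma}\label{lem:chain}
For every chain there are adapted subspaces $L_t\subset E_t$, of dimension at most $D$, such that
$$
\sum_{t=n}^{m-1}\E\|B_{t+1}\|_{L_t}^q\lesssim\E\|B_m\|^q.
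$$
\end{lemma}

\begin{proof}
Put $\e=2^{-d-2}/(d+1)!$. For $j=1,\dots,d+1$ we construct successively finer partitions of $[n,m)$, by stopping times, into intervals called $j$-periods. Each $j$-period $[s,t)$ carries a subspace $L^j\subset E_s$ that is determined at time $s$, has dimension at most $j(j-1)/2$, and satisfies
\begin{equation}\label{eq:periods}
\E\sum_{j\text{-periods }[s,t)}\|B_t\|_{L^j}^q\lesssim\E\|B_m\|^q.
\end{equation}
On each $j$-period, let $u^j$ be the process given by Lemma~\ref{lem:one} for $L=L^j$, applied conditionally on the past at the start of the period.

The only $1$-period is $[n,m)$, with $L^1=\{0\}$. A $(j+1)$-period that starts at time $s$ carries $L^{j+1}=L^j+\spn\{u^1_s,\dots,u^j_s\}$. It ends at the first $t>s$ at which either the current $j$-period ends or
$$
\max_{k\le j}\|u^k_t\|_{L^{j+1}}\ge\e\|B_t\|_{L^{j+1}}.
$$
Periods that end for the first reason are controlled by~\eqref{eq:periods} for $j$, since $L^j\subset L^{j+1}$. For any other period, $s$ and $t$ lie in a common $k$-period for every $k\le j$, and
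$$
\|B_t\|_{L^{j+1}}^q\le\e^{-q}\sum_{k\le j}\dist(u^k_t,L^k+\R u^k_s)^q.
$$
Sum the $k$th term within each $k$-period by Lemma~\ref{lem:one}, and then use~\eqref{eq:periods} for $k$. This proves~\eqref{eq:periods} for $j+1$.

It remains to show that every $(d+1)$-period has length one, for then we can take $L_t=L^{d+1}$. Otherwise some $t$ is strictly inside a $(d+1)$-period, and hence inside a $j$-period for every $j$. So $\|u^k_t\|_{L^j}<\e\|B_t\|_{L^j}$ whenever $k<j\le d+1$, and all the numbers $\|B_t\|_{L^j}$ are positive. Choose $f_j$ of norm one that vanishes on $L^j$ and satisfies $f_j(u^j_t)=\|u_t^j\|_{L^j}$. The entries of the matrix $(f_j(u^k_t)/\|B_t\|_{L^j})_{j,k}$ have modulus at most $1$. They are at least $1/2$ on the diagonal, and have modulus at most $\e$ below it. So its determinant is positive, and $B_t$ contains $d+1$ linearly independent vectors, a contradiction.
\end{proof}

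\subsection{Making room: linear maps}
For $n>D$ let $\G_n$ be the Grassmannian of $D$-dimensional subspaces of $E_n$. As in the renorming argument of~\cite{Pis75}, we convert Lemma~\ref{lem:chain} into a potential. For $B\in\B_n$ define
$$
\Phi_n(B)=\inf\E\Big[A\|B_m\|^q-\sum_{t=n}^{m-1}\min_{L\in\G_t}\E_t\|P_tB_{t+1}\|_L^q\Big],
$$
where the infimum is over all $m\ge n$ and all chains with $B_n=B$. We have $\|P_tB_{t+1}\|_L\le\|B_{t+1}\|_L$ for $L\subset E_t$, and $\E\|B_m\|^q\ge\|B\|^q$. So by Lemma~\ref{lem:chain} we can fix $A\lesssim1$ such that
\begin{equation}\label{eq:Phi}
\|B\|^q\le\Phi_n(B)\le A\|B\|^q.
\end{equation}
Chains can be prolonged by repeating their last term, and can then be concatenated. Therefore, for every finitely valued random $B'\in\B_{n+1}$,
\begin{equation}\label{eq:bellman}
h_B^q\le\E\,h_{P_nB'}^q\quad\implies\quad\Phi_n(B)+\min_{L\in\G_n}\E\|P_nB'\|_L^q\le\E\,\Phi_{n+1}(B').
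\end{equation}
In particular, $\Phi_n(P_nB')\le\Phi_{n+1}(B')$ for every $B'\in\B_{n+1}$.

A \emph{block} is a map from $X$ to some $\ell_r^k$. A \emph{tuple} is a finite, possibly empty, family of blocks, viewed as a map into the $\ell_q$-sum of their targets. For a bounded linear tuple $T=(T_b)$ define the seminorms
$$
\nu_B(T_b)=\inf\Big\{\sum_kh_B(f_k)\|y_k\|:\ T_b=\sum_kf_k\otimes y_k\Big\},\qquad\nu_B(T)=\Big(\sum_b\nu_B(T_b)^q\Big)^{1/q},
$$
where the sums are finite. Using an Auerbach basis for the norm whose unit ball is $B$, we get
\begin{equation}\label{eq:nu}
\max_{z\in B}\|T_bz\|\le\nu_B(T_b)\le d\max_{z\in B}\|T_bz\|.
\end{equation}
For $\lambda\ge1$, call $T$ \emph{$(n,\lambda)$-admissible} if $T=TP_n$ and $\nu_B(T)^q\le\lambda\Phi_n(B)$ for all $B\in\B_n$. Taking $B$ to be a segment shows that then $\|T\|^q\le\lambda A$. Since $\nu_B(TP_n)\le\nu_{P_nB}(T)$, such a tuple is also $(n',\lambda)$-admissible for every $n'\ge n$.

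\begin{lemma}\label{lem:linear}
Let $T$ be $(n,\lambda)$-admissible, and let $V\subset E_n$ be a subspace with $\dim V\le d$. There are a linear tuple $T'=T'P_n$ that agrees with $T$ on $V$, and a probability measure $\mu$ on $\G_n$, such that
\begin{equation}\label{eq:room}
\forall\,B\in\B_{n+1},\qquad\nu_B(T')^q+\int\|P_nB\|_L^q\,d\mu(L)\le\lambda\Phi_{n+1}(B).
\end{equation}
\end{lemma}

\begin{proof}
Each constraint is continuous and convex in $(T',\mu)$. The constraints for the $n$ coordinate segments confine $(T',\mu)$ to a compact set. By compactness and the minimax theorem, it suffices to satisfy any one finite convex combination of the constraints, up to an arbitrarily small error.

So let $B'\in\B_{n+1}$ be random and finitely valued. The seminorm
$$
f\mapsto\inf\Big\{\big(\E\,h_{B'}(f'P_n)^q\big)^{1/q}:\ f'\in X^*,\ f'|_V=f|_V\Big\}
$$
depends only on $f|_V$. Hence it equals $h_B$ for some $B\in\B_n$ with $B\subset V$, and~\eqref{eq:bellman} applies. Take representations $T_b=\sum_kf_k\otimes y_k$ that nearly attain $\nu_B(T_b)$. Let $f_k'$ nearly attain the above infimum for $f_k$, and put $T'_b=\sum_kf_k'P_n\otimes y_k$. By Minkowski's inequality, up to an arbitrarily small error,
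$$
\E\,\nu_{B'}(T')^q\le\nu_B(T)^q\le\lambda\Phi_n(B)\le\lambda\E\,\Phi_{n+1}(B')-\min_{L\in\G_n}\E\|P_nB'\|_L^q.
$$
Let $\mu$ be the point mass at a minimizing $L$.
\end{proof}

\subsection{Making room: smooth maps}
We need the following case of~\cite[Theorem~1.3]{ADHR19}, obtained by applying it to the operator $(M,\nu)\mapsto\operatorname{div}M-\nu$. Let $M$ be a finite matrix valued measure on $\R^n$ whose row-wise distributional divergence is a finite measure. If $S$ is a Borel set with $\mathcal H^{d+1}(S)=0$, then $dM/d|M|$ has rank at most $d$ at $|M|$-almost every point of $S$. Derivatives are denoted below by $\nabla$.

\begin{lemma}\label{lem:HB}
Let $E,Y$ be finite dimensional normed spaces, and let $S\subset U\subset E$ be compact with $\mathcal H^{d+1}(S)=0$. Let $\C'\subset\C$ be nonempty compact convex sets of operators from $E$ to $Y$. Suppose that $f:E\to Y$ is smooth and $\nabla f\in\C$ on $U$. Suppose also that, for every $x\in S$ and every subspace $V$ with $\dim V\le d$, some element of $\C'$ agrees with $\nabla f(x)$ on $V$. Then for every $\e>0$ there is a smooth $\tilde f:E\to Y$ with
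$$
\|\tilde f-f\|<\e\ \text{ and }\ \dist(\nabla\tilde f,\C)<\e\ \text{ on }U,\qquad\dist(\nabla\tilde f,\C')<\e\ \text{ on }S.
$$
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the convex set of triples $(f|_U,T_1,T_2)$ with $T_1:U\to\C$ and $T_2:S\to\C'$ continuous. If the lemma fails, then $\mathcal O$ is at positive uniform distance from the linear space of triples $(g|_U,\nabla g|_U,\nabla g|_S)$ with $g$ smooth. So some triple of measures $(\nu,M_1,M_2)$ annihilates this space and has negative supremum on $\mathcal O$. The first condition says that $\operatorname{div}(M_1+M_2)=\nu$ on $E$.

Let $m_1,m_2$ be the densities of $M_1,M_2$ with respect to $\mu=|M_1|+|M_2|$. Approximating measurable $T_1,T_2$ by continuous ones, we see that the supremum on $\mathcal O$ equals
\begin{equation}\label{eq:sup}
\int\langle f,d\nu\rangle+\int\big(h_\C(m_1)+h_{\C'}(m_2)\big)\,d\mu,
\end{equation}
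where $h$ denotes support functions. At $\mu$-almost every $x\in S$, the quoted theorem gives $m_1+m_2\in Y^*\otimes V$ for some $V$ with $\dim V\le d$. Hence
$$
h_\C(m_1)+h_{\C'}(m_2)\ge h_{\C'}(m_1+m_2)\ge\langle\nabla f,m_1+m_2\rangle.
$$
The inequality between the outer terms also holds off $S$, where $m_2=0$. So~\eqref{eq:sup} is at least $\int\langle f,d\nu\rangle+\int\langle\nabla f,d(M_1+M_2)\rangle=0$, a contradiction.
\end{proof}

Rescale so that $K$ lies in the closed unit ball $\Omega$ of $X$. An \emph{$n$-map} is a map on $X$ that factors through $P_n$.

\begin{lemma}\label{lem:spiral}
Let $Q=QP_n:X\to X$ be linear, let $\chi\ge0$ be a continuous $n$-map, and let $\e>0$. There is a block $g$, which is a smooth $n$-map, such that for all $x\in\Omega$ and $v\in X$,
$$
\|g(x)\|\le\e,\qquad\chi(x)\|Qv\|-\e\|v\|\le\|\nabla g(x)v\|\le4\chi(x)\|Qv\|+\e\|v\|.
$$
\end{lemma}

\begin{proof}
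By approximation we may assume that $\chi$ is smooth. Choose a linear $J:QX\to\ell_r^k$ with $\sqrt2\|z\|\le\|Jz\|\le2\sqrt2\|z\|$. The map $\omega(z)=(\cos z_i,\sin z_i)_{i\le k}$ from $\ell_r^k$ to $\ell_r^{2k}$ is bounded, and its derivative changes norms by a factor in $[1/\sqrt2,\sqrt2]$. Take $g(x)=s^{-1}\chi(x)\omega(sJQx)$ with $s$ large.
\end{proof}

\begin{lemma}\label{lem:refresh}
Let $n>D$, $1\le\lambda<\lambda'$ and $\e>0$. Let $f$ be a tuple of smooth $n$-maps whose derivative is $(n,\lambda)$-admissible on $\Omega$, and let $\beta:X\to[0,1]$ be a smooth $n$-map. There are tuples $\varphi,g$ of smooth $n$-maps, of norm at most $\e$ on $\Omega$, such that the derivative of $(f+\beta\varphi,g)$ is $(n+1,\lambda')$-admissible on $\Omega$, and
\begin{equation}\label{eq:detect}
\Big(\beta(x)\int\|P_nv\|_L^q\,d\mu_x(L)\Big)^{1/q}\lesssim\|\nabla g(x)v\|+\e\|v\|\qquad(x\in K,\ v\in X).
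\end{equation}
Here $(\mu_x)_{x\in K}$ are probability measures on a fixed finite subset of $\G_n$, depending continuously on $P_nx$.
\end{lemma}

\begin{proof}
By~\eqref{eq:Phi} and~\eqref{eq:nu}, a small change of $T'$ or of the subspaces $L$ changes the left side of~\eqref{eq:room} by a small multiple of $\Phi_{n+1}(B)$, uniformly in $B$. We use this repeatedly. Fix $\lambda''\in(\lambda,\lambda')$.

Let $\C$ consist of the tuples $T'=T'P_n$, with the same targets as $f$, that satisfy~\eqref{eq:room} with $\mu=0$. Let $\C'$ consist of those that satisfy it with some probability measure. Both sets are compact and convex. By Lemma~\ref{lem:linear}, we can apply Lemma~\ref{lem:HB} in $E_n$, with $U=\Omega\cap E_n$ and $S=P_nK$. We obtain a smooth $n$-map $\tilde f$, as close to $f$ on $\Omega$ as we wish, for which the inequality
\begin{equation}\label{eq:room2}
\forall\,B\in\B_{n+1},\qquad\nu_B(\nabla\tilde f(x))^q+\int\|P_nB\|_L^q\,d\mu(L)\le\lambda''\Phi_{n+1}(B)
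\end{equation}
holds with $\mu=0$ on $U$, and holds near each point of $S$ with a fixed finitely supported probability measure. Combine these inequalities by a partition of unity. Then~\eqref{eq:room2} holds on $\Omega$ with measures $\mu_x$ that are supported on a fixed finite set, depend continuously on $P_nx$, and have mass one for $x\in K$.

Put $\varphi=\tilde f-f$. The derivative of $f+\beta\varphi$ differs from $(1-\beta)\nabla f+\beta\nabla\tilde f$ by the arbitrarily small term $\nabla\beta\otimes\varphi$. By convexity, the latter combination satisfies~\eqref{eq:room2} with $\mu=\beta(x)\mu_x$.

For each $L$ in the finite set, choose a projection $\Pi_L$ onto $L$ of norm at most $D$. Let $g_L$ be given by Lemma~\ref{lem:spiral}, with a sufficiently small error, for
$$
Q=(I-\Pi_L)P_n,\qquad\chi(x)=\frac{(\beta(x)\mu_x(\{L\}))^{1/q}}{4d(D+1)}.
$$
We have $\|P_nv\|_L\le\|Qv\|\le(D+1)\|P_nv\|_L$, so $g=(g_L)_L$ satisfies~\eqref{eq:detect}. By~\eqref{eq:nu}, $\nu_B(\nabla g(x))^q$ exceeds $\beta(x)\int\|P_nB\|_L^q\,d\mu_x$ by at most an arbitrarily small multiple of $\|B\|^q$. This gives admissibility.
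\end{proof}

\subsection{The construction}
Put $M=(d+1)^2(4D+1)+1$, and $\theta_j=100^{j-D-1}/(D+1)$ for $1\le j\le D+1$. Let $\eta\in(0,1)$ be small in terms of $q,\kappa,d$. No implicit constant below depends on $\eta$.

Stage $t\ge1$ produces an integer $n_t$, for which we write $\pi_t=P_{n_t}$, and the following $n_t$-maps:
\begin{itemize}
\item a smooth tuple $F_t$, made of $M$ subtuples called \emph{registers} and of \emph{permanent} blocks that are never modified;
\item smooth functions $\beta^1_t,\dots,\beta^M_t:X\to[0,1]$ that sum to $1$ on $K$, such that no point lies in more than $d+1$ of their supports;
\item continuous \emph{clocks} $c^1_t,\dots,c^D_t:X\to[0,\infty)$ with $0\le c^j_t-c^j_{t-1}\le3$.
\end{itemize}
Initially $F_0$ is empty, $n_0=D$, $c^j_0=0$ and $\rho_0=2$, and by convention $\pi_0=0$. We usually omit the point $x$ from the notation. For $\sigma\le c_t^j$ let
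$$
\tau^j(\sigma)=\min\{s\ge0:\ c^j_s\ge\sigma\},\qquad\Gamma^j_t(v)=\int_{c^j_t-3}^{c^j_t-2}\|\pi_{\tau^j(\sigma)}v\|\,d\sigma.
$$
The seminorm $\Gamma^j_t$ is continuous in $\pi_tx$, nondecreasing in $t$, and bounded by $\|\pi_tv\|$.

Call $\Sigma\subset\{1,\dots,t\}$ a \emph{record} at $(x,t)$ if $t\in\Sigma$ and the following conditions hold.
\begin{itemize}
\item[(a)] For each $j$, the interval $[c^j_t-2,c^j_t]$ is covered by $(-\infty,\frac12)$ and the intervals $(c^j_{s-1}-\frac12,c^j_s+\frac12)$ with $s\in\Sigma$ and $c^j_s>c^j_{s-1}$.
\item[(b)] If $s\in\Sigma$, $s<s'\le t$ and $x\in\supp\beta^i_s$, then $x\notin\supp\beta^i_{s'}$.
\end{itemize}
These are open conditions on $\pi_tx$. A minimal cover of an interval of length $2$ by open intervals of length greater than $1$ has at most four members. So every record contains a record of size at most $4D+1$.

The induction hypothesis is that there is a record at $(x,t)$ for every $x\in K$, and that the derivative of each register of $F_t$ is $(n_t+1,2-2^{-t})$-admissible on $\Omega$. Stage $t$ has five steps.

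\smallskip\noindent\emph{Step 1: the dimension.} Choose $n_t>n_{t-1}$. If $t\ge3$, require that $\|x-\pi_tx\|\le\rho_{t-2}/4$ on $K$. Put $S=\pi_tK$. Since $\mathcal H^{d+1}(S)=0$, Szpilrajn's theorem~\cite[Chapter~VII]{HW41} shows that $S$ has covering dimension at most $d$. So every finite open cover of $S$ has a closed shrinking of multiplicity at most $d+1$.

\smallskip\noindent\emph{Step 2: protecting records.} If $t=1$, take $\beta_1^1=1$ and $\beta^i_1=0$ for $i>1$. Otherwise, cover $S$ with multiplicity at most $d+1$ by finitely many closed sets $Z_a\subset S$, such that a single set $\Sigma_a$ of size at most $4D+1$ is a record at $(x,t-1)$ whenever $\pi_tx\in Z_a$. Let
$$
Z^i=\bigcup_a\bigcup_{s\in\Sigma_a}Z_a\cap\supp\beta^i_s\qquad(1\le i\le M).
$$
No point lies in more than $(d+1)^2(4D+1)<M$ of these compact sets, so their complements cover $S$. Shrink this cover to a closed cover of multiplicity at most $d+1$. Sufficiently small closed neighborhoods of its members in $E_{n_t}$ keep this multiplicity. So we can choose the functions $\beta^i_t$ with $Z^i\cap\supp\beta^i_t=\emptyset$.

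Still for $t\ge2$, choose $0<\rho_{t-1}\le\rho_{t-2}/2$ that is smaller than every $\dist(Z^i,\supp\beta^i_t)$, and such that for $x,y\in\Omega$ with $\|x-y\|\le\rho_{t-1}$,
\begin{equation}\label{eq:taylor}
\|F_{t-1}(y)-F_{t-1}(x)-\nabla F_{t-1}(x)(y-x)\|\le\eta\|y-x\|.
\end{equation}

\smallskip\noindent\emph{Step 3: the registers.} For each $i$, apply Lemma~\ref{lem:refresh} to the $i$th register $f$, with $n=n_t$, $\beta=\beta^i_t$, $\lambda=2-2^{1-t}$ and $\lambda'=2-2^{-t}$. Replace this register by $(f+\beta\varphi,g)$. Denote the appended tuple by $g^i_t$ and the measures by $\mu^i_x$. For $x\in K$ define the seminorm
$$
R_t(v)=\Big(\sum_i\beta^i_t(x)\int\|\pi_tv\|_L^q\,d\mu^i_x(L)\Big)^{1/q}.
$$

\smallskip\noindent\emph{Step 4: the clocks.} For a seminorm $N$, let $\gamma_j(N)$ be the minimum, over $j$-dimensional subspaces $W\subset E_{n_t}$, of the maximum of $N$ on the unit sphere of $W$. For $x\in K$ put $N^{D+1}_t=R_t$. Successively for $j=D,\dots,1$, define
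$$
c^j_t=c^j_{t-1}+\psi_j\big(\gamma_j(N^{j+1}_t+\Gamma^j_{t-1})\big),\qquad N^j_t=N^{j+1}_t+\Gamma^j_t.
$$
Here $\psi_j:[0,\infty)\to[0,3]$ is continuous, equals $3$ on $[0,\theta_j]$, and vanishes on $[2\theta_j,\infty)$. Extend the increments of the clocks from $K$ to continuous $[0,3]$-valued $n_t$-maps.

If $x\in K$ and $\pi_tx\in Z_a$, then $\Sigma_a\cup\{t\}$ is a record at $(x,t)$. Indeed, (b) holds by Step~2, and (a) holds because $[c^j_t-2,c^j_t]\subset[c^j_{t-1}-2,c^j_{t-1}]\cup[c^j_{t-1},c^j_t]$. For $t=1$, the set $\{1\}$ is a record. So the induction hypothesis is maintained.

\smallskip\noindent\emph{Step 5: the permanent blocks.} Add the linear block $J_t(\pi_t-\pi_{t-1})$, where $J_t:E_{n_t}\to\ell_r^k$ satisfies $\|z\|\le\|J_tz\|\le2\|z\|$. For each $j\le D$ and $0\le s<t$, add also the block given by Lemma~\ref{lem:spiral} for
$$
Q=\pi_t-\pi_s,\qquad\chi^q=\big|\{\sigma\in(c^j_{t-1},c^j_t]:\ \tau^j(\sigma-4)=s\}\big|.
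$$
This Lebesgue measure is continuous in $x$. We call these the \emph{clock blocks}. Note that $\tau^j(\sigma-4)<t$ for all $\sigma\le c^j_t$.

\smallskip
In Steps 3 and 5 we take the errors so small that two things hold. First, the terms $\e\|v\|$ in the derivative estimates of stage $t$ sum to at most $\eta2^{-t}\|v\|$. Second, for $t\ge2$, apart from the new linear block,
\begin{equation}\label{eq:close}
\|F_t-F_{t-1}\|\le\eta2^{-t}\rho_{t-1}\quad\text{on }\Omega.
\end{equation}
Here blocks that have not yet been created are regarded as zero.

\subsection{Estimating the distortion}
Up to an additive error of $\eta\|v\|$ and a factor of $4$, the derivative of the clock blocks of $F_t$ in the direction $v$ has norm
\begin{equation}\label{eq:clock}
\Big(\sum_{j=1}^D\int_0^{c^j_t}\big\|(\pi_{\tau^j(\sigma)}-\pi_{\tau^j(\sigma-4)})v\big\|^q\,d\sigma\Big)^{1/q}.
\end{equation}
By~\eqref{eq:proj} the integrand is $\lesssim\|\pi_{\tau^j(\sigma)}v\|^q-\|\pi_{\tau^j(\sigma-4)}v\|^q$, whose integral is at most $4\|v\|^q$. Similarly, $\sum_t\|(\pi_t-\pi_{t-1})v\|^q\lesssim\|v\|^q$. Since the registers have admissible derivatives, $\|\nabla F_t\|\lesssim1$ on $\Omega$. With~\eqref{eq:close}, it follows that $F_t$ converges pointwise on $\Omega$ to a map $F$ with $\Lip(F)\lesssim1$. Its target is an $\ell_q$-sum of spaces $\ell_r^k$, which is isometric to a subspace of $(\sum_n\ell_r^n)_q$. It remains to prove the lower bound.

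\begin{lemma}\label{lem:clock}
At every $x\in K$ we have $\gamma_j(N^j_t)\ge\theta_j$ for $1\le j\le D+1$. Moreover, if $j\le D$ and $c^j_t>c^j_{t-1}$, then with $a=\tau^j(c^j_{t-1}-3)$,
\begin{equation}\label{eq:tick}
\forall\,v\in X,\qquad\|\pi_tv\|\lesssim N^{j+1}_t(v)+\|(\pi_t-\pi_a)v\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $W\subset E_{n_t}$ have dimension $D+1$, with Auerbach basis $w_1,\dots,w_{D+1}$. For each $L\in\G_{n_t}$, the Krein--Krasnosel'skii--Milman lemma gives a unit vector in $W$ at distance $1$ from $L$. So $\sum_k\|w_k\|_L\ge1$. Averaging over $L$ shows that $R_t(w_k)\ge1/(D+1)$ for some $k$. This is the first assertion for $j=D+1$. For $j\le D$, either $\gamma_j(N^{j+1}_t+\Gamma^j_{t-1})\ge\theta_j$ already, or the clock advances by $3$, in which case $\Gamma^j_t(v)=\|\pi_tv\|$.

Now suppose that $c^j_t>c^j_{t-1}$, and write $N=N^{j+1}_t$. There is a $j$-dimensional $W\subset E_{n_t}$ on which $N+\Gamma^j_{t-1}\le2\theta_j\|\cdot\|$. We may assume that $v\in E_{n_t}$. Write $v=w+v'$ with $w\in W$ and $\|v'\|=\dist(v,W)$, so that $\|w\|\le2\|v\|$. If $v'\ne0$, then by the first assertion some unit vector $w'+bv'$, with $w'\in W$, has $N(w'+bv')\ge\theta_{j+1}$. Here $\|bv'\|\le1$ and $\|w'\|\le2$, so $\theta_{j+1}\le4\theta_j+N(v')/\|v'\|$. In all cases,
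$$
\|v'\|\le\frac{2N(v')}{\theta_{j+1}}\le\frac{2N(v)}{\theta_{j+1}}+\frac8{100}\|v\|.
$$
Therefore
$$
\|\pi_av\|\le\Gamma^j_{t-1}(v)\le4\theta_j\|v\|+\|v'\|\le\frac{2N(v)}{\theta_{j+1}}+\frac12\|v\|,
$$
and~\eqref{eq:tick} follows from the triangle inequality.
\end{proof}

\begin{lemma}\label{lem:record}
Let $x\in K$ and let $\Sigma$ be a record at $(x,t)$. Let $H$ be the subtuple of $F_t$ formed by the permanent blocks and by the blocks that were created as part of some $g^i_s$ with $s\in\Sigma$ and $x\in\supp\beta^i_s$. Then $\|\pi_tv\|\lesssim\|\nabla H(x)v\|+\eta\|v\|$ for every $v\in X$.
\end{lemma}

\begin{proof}
Put $h=\|\nabla H(x)v\|+\eta\|v\|$. By (b), the tuples $g^i_s$ in question have not been changed near $x$ since their creation. So~\eqref{eq:detect} gives $R_s(v)\lesssim h$ for every $s\in\Sigma$. The quantity~\eqref{eq:clock} is also $\lesssim h$.

We show by downward induction on $j$ that $\Gamma^j_t(v)\lesssim h$, omitting the superscript $j$ from $c$ and $\tau$. If $c_t<2$ then $\Gamma^j_t=0$. Otherwise, apply (a) to the point $c_t-\frac32$. It gives $s\in\Sigma$ with
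$$
c_{s-1}<c_s,\qquad c_{s-1}+1<c_t,\qquad c_t-2<c_s.
$$
Let $a=\tau(c_{s-1}-3)$. By the third inequality, \eqref{eq:tick} at stage $s$, and $\Gamma^k_s\le\Gamma^k_t$,
$$
\Gamma^j_t(v)\le\|\pi_sv\|\lesssim R_s(v)+\sum_{k>j}\Gamma^k_t(v)+\|(\pi_s-\pi_a)v\|.
$$
Only the last term remains to be bounded. For $\sigma\in(c_{s-1},c_{s-1}+1)\subset(0,c_t)$ we have $\tau(\sigma-4)\le a\le s\le\tau(\sigma)$, and hence
$$
\|(\pi_s-\pi_a)v\|\le2\|(\pi_{\tau(\sigma)}-\pi_{\tau(\sigma-4)})v\|.
$$
So this term is at most twice~\eqref{eq:clock}, which completes the induction.

Finally, $t\in\Sigma$, so Lemma~\ref{lem:clock} gives $\theta_1\|\pi_tv\|\le N^1_t(v)=R_t(v)+\sum_j\Gamma^j_t(v)\lesssim h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:yes2}]
Let $x,y\in K$ be distinct and put $v=y-x$. Choose $t\ge0$ with $\rho_{t+1}<\|v\|\le\rho_t$. By Step~1, $\|v-\pi_{t+3}v\|\le\|v\|/2$. The linear blocks of stages $t+1,t+2,t+3$ therefore give
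\begin{equation}\label{eq:three}
\|v\|\lesssim\|\pi_tv\|+\|F(y)-F(x)\|.
\end{equation}
If $t=0$ we are done. Otherwise, take a set $Z_a$ of stage $t+1$ that contains $\pi_{t+1}x$, and let $H$ be the subtuple of Lemma~\ref{lem:record} for the record $\Sigma_a$ at $(x,t)$. If $H$ has a block in the $i$th register, then $\pi_{t+1}x\in Z^i$. By the choice of $\rho_t$, it follows that $\beta^i_{t+1}(x)=\beta^i_{t+1}(y)=0$. So stage $t+1$ changes neither $H(x)$ nor $H(y)$. By~\eqref{eq:close}, all the later stages together change $H(y)-H(x)$ by at most $\eta\rho_{t+1}\le\eta\|v\|$. Using~\eqref{eq:taylor}, we get
$$
\|\nabla H(x)v\|\le\|F(y)-F(x)\|+2\eta\|v\|.
$$
Lemma~\ref{lem:record} and~\eqref{eq:three} now yield $\|v\|\lesssim\|F(y)-F(x)\|+\eta\|v\|$. If $\eta$ is small enough in terms of $q,\kappa,d$, then $\|y-x\|\lesssim\|F(y)-F(x)\|$, as required.
\end{proof}

\end{document}
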